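\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[1]{\operatorname{E}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathsf{V}}
\newcommand{\hqc}{h^{\mathrm{qc}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximum R\'enyi Entropy Rate\\ under Constraints with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The R\'enyi entropy rate is maximized over the stationary processes that
satisfy finitely many expectation constraints, each involving several
consecutive samples. For orders above one the problem is solved for
arbitrary measurable costs and an arbitrary constraint set: the answer is
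the quasiconcave envelope of a Shannon-entropy function. For orders below
one the law of the consecutive samples can be prescribed outright. The
maximum is then attained and equals the volume growth rate of the support,
provided that the alphabet has finite measure or the support is full. The
problems in which the entire marginal or the entire autocovariance function
is prescribed are also solved.
\end{abstract}

\section{Introduction}

We seek the largest R\'enyi entropy rate of a stationary stochastic process
(SP) $\{Z_k\}_{k\in\Integers}$ for which
\begin{equation}\label{eq:con}
\Pr[Z_k\in\set S]=1,\qquad \E{r(Z_k,\dots,Z_{k+p})}\in\set C .
\end{equation}
Here $p\ge1$, the set $\set S\subseteq\Reals$ and the cost
$r\colon\Reals^{p+1}\to\Reals^d$ are Borel, $\set C$ is any subset of
$\Reals^d$, and the expectation is required to converge absolutely. This
covers inequalities and equalities. It also covers forbidden patterns,
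because the mean of an indicator can be required to vanish.

Bunte and Lapidoth \cite{BL} solved two instances. The first is a
single-letter inequality $\E{r(Z_k)}\le\Gamma$, under finiteness and
strict-feasibility hypotheses. The second is Burg's problem, in which $p+1$
autocovariances are given. In both, the supremum is the maximal Shannon rate
for orders above one, and it is $\log|\set S|$ for orders below one, where
$|\cdot|$ denotes Lebesgue measure.

Their first construction concatenates independent tuples and uses the slack
in the inequality. Their second reduces to the first through a linear
filter. Neither extends to \eqref{eq:con}: independent tuples can form
forbidden or nonintegrably costly patterns where they meet, an equality
leaves no slack, and in general there is no filter. The answer changes as
well. We shall see that for orders above one the supremum can be strictly
smaller than the maximal Shannon rate.

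We need some definitions. Logarithms are natural. The R\'enyi entropy of a
density $g$ on $\Reals^n$, or of a random vector with that density, is
\[
h_\alpha(g)=\frac1{1-\alpha}\log\int g^\alpha
\quad(0<\alpha<\infty,\ \alpha\ne1),\qquad
h_\infty(g)=-\log\operatorname*{ess\,sup}g .
\]
It is nonincreasing in $\alpha$, with the Shannon entropy $h(g)$, when
defined, in the place of $\alpha=1$. Our SPs are assumed to have
finite-dimensional densities. The R\'enyi rate is
$h_\alpha(\{Z_k\})=\lim_n n^{-1}h_\alpha(Z_1^n)$, where
$Z_i^j=(Z_i,\dots,Z_j)$. Suprema of rates are over the SPs for which the
limit exists, and $\sup\emptyset=-\infty$.

A \emph{window} consists of $p+1$ consecutive samples, and a \emph{state} of
$p$ consecutive samples. The window $x=(x_0,\dots,x_p)$ leads from the state
$x'=(x_0,\dots,x_{p-1})$ to the state $x''=(x_1,\dots,x_p)$. A density $f$
on $\set S^{p+1}$ is \emph{consistent} if $x'$ and $x''$ have the same
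density $\pi$ under it. We also write $\pi$ for the corresponding
probability measure. The window density of a stationary SP is consistent.
Conversely, a consistent $f$ is the window density of the stationary $p$-th
order Markov process with transition density $f(x)/\pi(x')$, which we call
\emph{the Markov process of $f$}. Whenever the integral is defined, let
\[
H(f)=\int f(x)\log\frac{\pi(x')}{f(x)}\dd x .
\]
The functional $H$ is concave, because $(a,b)\mapsto a\log(b/a)$ is. A
stationary SP with window density $f$ and finite Shannon entropies satisfies
\begin{equation}\label{eq:chain}
h(Z_1^n)\le h(\pi)+(n-p)H(f),\qquad n\ge p,
\end{equation}
with equality for the Markov process.

A Borel set $\set E\subseteq\Reals^p$ is \emph{invariant} if
$1_{\set E}(x')=1_{\set E}(x'')$ for $f$-almost every $x$. A consistent $f$
is \emph{irreducible} if every invariant set has $\pi$-probability $0$ or
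$1$. By the usual criterion for stationary Markov chains
\cite[Chapter~5]{DMPS}, this holds if and only if the Markov process of $f$
is ergodic. The window density of any ergodic SP is irreducible. So is every
consistent density that is positive on $\set S^{p+1}$, because two adjacent
nonoverlapping states of its Markov process have a positive joint density.

Apart from \cite{BL}, the work on R\'enyi rates closest to ours concerns a
given process rather than a maximization. Rached, Alajaji, and Campbell
\cite{RAC} treat finite Markov chains, including reducible ones, for which
the rate can jump at $\alpha=1$. Wu, Li, Xu, and Han \cite{WLXH} show that
it can jump for ergodic processes too. The Shannon counterpart of our
problem, for continuous costs on compact spaces, is the study of entropy on
rotation sets \cite{J01,KW}. Our proofs take from \cite{BL} the use of
uniform densities on typical sets and of a random shift. They also adapt the
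small sets of Markov chain theory \cite[Section~5.2]{MT} and the Ma\~n\'e
lemma of ergodic optimization \cite{J19}.

\section{Main Results}

The first two subsections deal with \eqref{eq:con}, and their theorems are
proved in Section~\ref{sec:proofs}. The third deals with infinitely many
constraints, and its theorem is proved in Section~\ref{sec:infinite}.

\subsection{Max R\'enyi Rate Subject to \eqref{eq:con}: Orders above One}

For $\gamma\in\Reals^d$ define
\[
h^\star(\gamma)=\sup\Bigl\{H(f)\colon f\text{ irreducible},\ H(f)\text{
defined},\ \int fr=\gamma\Bigr\},
\]
and let $\hqc$ be the quasiconcave envelope of $h^\star$:
\[
\hqc(\gamma)=\sup\bigl\{R\in\Reals\colon
\gamma\text{ lies in the convex hull of }\{h^\star>R\}\bigr\}.
\]

\begin{theorem}[Max R\'enyi Rate for $1<\alpha\le\infty$]\label{thm:big}
Let $\set S$, $r$, and $\set C$ be arbitrary, and let $1<\alpha\le\infty$.
Subject to \eqref{eq:con},
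\begin{align}
\sup_{\{Z_k\}\textnormal{ stationary and ergodic}}h_\alpha(\{Z_k\})
&=\sup_{\gamma\in\set C}h^\star(\gamma),\label{eq:erg}\\
\sup_{\{Z_k\}\textnormal{ stationary}}h_\alpha(\{Z_k\})
&=\sup_{\gamma\in\set C}\hqc(\gamma).\label{eq:stat}
\end{align}
For every $R$ below either supremum, the corresponding class contains a
single bounded SP whose R\'enyi rates of all orders in $(1,\infty]$ exist
and are at least $R$.
\end{theorem}

Products of identical densities are irreducible, so we recover
\cite[Theorem~2]{BL} without its hypotheses. (The densities of mean cost
$-\infty$ allowed there can be truncated \cite[Lemma~14]{BL}.) Choosing
$r(x)=(x_0x_k)_{k=0}^p$ recovers the case $\alpha>1$ of
\cite[Theorem~6]{BL}, now with stationary ergodic processes. In these two
cases the value is the maximal Shannon rate. The following corollary gives a
general condition for this.

\begin{corollary}\label{cor:shannon}
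Suppose that $\set C$ is convex and contains $\int f_+r$ for some consistent
$f_+$ that is positive on $\set S^{p+1}$ and has $H(f_+)>-\infty$. Then
\eqref{eq:erg} and \eqref{eq:stat} both equal the supremum of $H(f)$ over
all consistent $f$ with $\int fr\in\set C$.
\end{corollary}

\begin{proof}
By the concavity of $H$, neither exceeds that supremum. Conversely, let $f$
be consistent with $\int fr\in\set C$ and $H(f)>-\infty$. The density
$(1-\delta)f+\delta f_+$ is irreducible, its mean cost is in $\set C$, and
its value of $H$ is at least $(1-\delta)H(f)+\delta H(f_+)$. Let
$\delta\downarrow0$.
\end{proof}

Some condition is needed. Let $\set S=[0,1]\cup[2,6]$, forbid transitions
between the two intervals, and require each to have probability $1/2$. The
maximal Shannon rate is then $\log2$, whereas \eqref{eq:stat} equals $0$.

\subsection{Max R\'enyi Rate Subject to \eqref{eq:con}: Orders below One}

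Here we can prescribe the whole window density $f$. A \emph{word} is a tuple
of length at least $p$. It is \emph{admissible} if $f$ is positive on each
of its windows. Define the volume growth rate
\[
\tau(f)=\sup_{\set S_0\subseteq\set S,\ |\set S_0|<\infty}\
\varlimsup_{n\to\infty}\frac1n
\log\bigl|\{b\in\set S_0^n\colon b\text{ is admissible}\}\bigr| .
\]

\begin{theorem}[Max R\'enyi Rate for $0<\alpha<1$]\label{thm:small}
Every consistent $f$ is the window density of a stationary SP, ergodic if
$f$ is irreducible, for which
\begin{equation}\label{eq:small}
\varliminf_{n\to\infty}\frac1n h_\alpha(Z_1^n)\ge\tau(f)
\quad\text{for all }\alpha\in(0,1).
\end{equation}
If $|\set S|<\infty$, or if $f$ is positive on $\set S^{p+1}$, then its
R\'enyi rate equals $\tau(f)$ for all these orders, and no SP with window
density $f$ has a larger one.
\end{theorem}

Thus, when $|\set S|<\infty$, the supremum under \eqref{eq:con}, or under
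any other constraint on the window density, is the supremum of $\tau(f)$
over the allowed $f$. For any $\set S$, if some positive $f$ is allowed,
then the supremum is $\log|\set S|$, and one ergodic SP attains it at all
orders below one.

In particular, the suprema that are only approached in \cite[Theorems~3
and~6]{BL} are attained for $\alpha<1$. In Burg's problem take $f$ Gaussian.
In the single-letter problem take a product density whose factor is a
strictly feasible density mixed with a little of the density proportional to
$e^{-x^2-|r(x)|}$ on $\set S$.

\subsection{Max R\'enyi Rate Subject to Infinitely Many Constraints}

Each of the two problems of \cite{BL} has a natural version with infinitely
many constraints. The next theorem solves both. It also shows that
Theorem~\ref{thm:big} does not extend to infinitely many constraints in
general.

\begin{theorem}[Prescribed Marginals and Spectra]\label{thm:infinite}
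Let $1<\alpha\le\infty$.
\begin{enumerate}
\item Let $g$ be a density on $\Reals$ with $h_\alpha(g)>-\infty$. Over the
stationary SPs in which any $p+1$ consecutive samples are IID with density
$g$, the supremum of the R\'enyi rate is $h(g)$.
\item Let $\rho$ be an autocovariance function, let $s$ be the density of
the absolutely continuous part of its spectral measure, and let
$\sigma^2=\exp\int_{-1/2}^{1/2}\log s$. Over the stationary SPs with
$\E{Z_iZ_{i+k}}=\rho(k)$ for all $k$, the supremum of the R\'enyi rate is
$\frac12\log(2\pi e\sigma^2)$. For orders in $(0,1)$ it is $+\infty$,
provided that all the Toeplitz matrices of $\rho$ are nonsingular.
\item There is a bounded, positive, consistent density $f$ on $[1,\infty)^2$
with $H(f)>0$ such that every SP with window density $f$ satisfies
$\varlimsup n^{-1}h_\alpha(Z_1^n)\le0$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

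\subsection{Inequalities for the R\'enyi Entropy}

We read $\alpha/(\alpha-1)$ as $1$ when $\alpha=\infty$.

\begin{lemma}\label{lem:renyi}
\mbox{}
\begin{enumerate}
\item[(a)] If $Y$ takes values in a set $\set T$ of finite measure, then
$h_\alpha(X,Y)\le h_\alpha(X)+\log|\set T|$.
\item[(b)] If two densities satisfy $g\ge c\tilde g$ with $c>0$, then
$h_\alpha(g)\ge h_\alpha(\tilde g)+\frac{\alpha}{1-\alpha}\log c$ for
$\alpha<1$. The reverse inequality holds for $\alpha>1$.
\item[(c)] For $\alpha>1$, a finite mixture with weights $w_i>0$ satisfies
\[
\min_ih_\alpha(g_i)\le h_\alpha\Bigl(\sum_iw_ig_i\Bigr)
\le\min_ih_\alpha(g_i)+\frac{\alpha}{\alpha-1}\max_i\log\frac1{w_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality for the integral over $\set T$, and (b)
follows from the definition. Part (c) is in \cite[Lemmas~7 and~8]{BL}; for
$\alpha=\infty$ it is immediate.
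\end{proof}

If $X_1^n$ has density $f_n$ and $1<\alpha<\infty$, then Markov's inequality
gives
\begin{equation}\label{eq:markov}
\Pr\bigl[f_n(X_1^n)>e^{-nR}\bigr]\le e^{(\alpha-1)(nR-h_\alpha(X_1^n))}.
\end{equation}

\subsection{Irreducible Components}

\begin{lemma}\label{lem:components}
For every consistent $f$ there are at most countably many disjoint invariant
sets $\set E_j$, with probabilities $w_j=\pi(\set E_j)>0$ summing to one,
such that each $f^{(j)}(x)=f(x)1_{\set E_j}(x')/w_j$ is irreducible.
\end{lemma}

\begin{proof}
The invariant sets form a $\sigma$-algebra. It suffices to show that $\pi$
is purely atomic on it, for the $\set E_j$ can then be taken to be the
atoms. Otherwise some invariant $\set E$ with $\pi(\set E)>0$ can be split,
for every $k$, into $k$ invariant sets $\set F_i$ of equal probability.
Under the Markov process of $f$, the pair $(X_1^p,X_{p+1}^{2p})$ lies in
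$\bigcup_i\set F_i\times\set F_i$ with probability $\pi(\set E)$. This union
has $(\pi\otimes\pi)$-probability at most $1/k$. But the pair has a density
and both its marginals are $\pi$, so its law is absolutely continuous with
respect to $\pi\otimes\pi$. For large $k$ this is a contradiction.
\end{proof}

\subsection{Loops and Blocks}\label{sec:blocks}

For the rest of this section fix an irreducible $f$ and a cost $r$. The sets
\[
\set A_K=\{x\in\set S^{p+1}\colon f(x)\ge1/K,\ \|x\|\le K,\ \|r(x)\|\le K\},
\qquad K=1,2,\dots,
\]
increase to $\set A=\{f>0\}$. A word is \emph{$K$-admissible} if its windows
all lie in $\set A_K$. We write $\Sigma(b)$ for the sum of $r$ over the
windows of the word $b$, and we denote concatenation by juxtaposition.

The set $\set A$ need not contain a product set of positive measure, so
words cannot simply be placed side by side. We join them through
\emph{links}. These are supplied by the next proposition, which is proved in
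Appendix~\ref{app:links}.

\begin{proposition}\label{prop:links}
There are an integer $K_0$, a number $q>0$, Borel sets
$\set U,\set W\subseteq\Reals^p$ of positive $\pi$-probability, and a
jointly Borel family of sets $\set J(u,w)\subseteq\Reals^p$, indexed by
$(u,w)\in\set U\times\set W$, such that $|\set J(u,w)|=q$ and $uvw$ is
$K_0$-admissible for all $v\in\set J(u,w)$.
\end{proposition}

A \emph{loop} is an admissible word whose first state is in $\set W$ and
whose last state is in $\set U$. A \emph{block} $B$ is a Borel set of
positive measure that consists, for some $K$, of $K$-admissible loops of a
common length $n>p$. Blocks are bounded. Put
\[
\ell(B)=n+p,\qquad \vol(B)=\log(q|B|).
\]
Given blocks $B_1$ and $B_2$, let $B_1\star B_2$ be the block of all words
$b_1vb_2$ with $b_i\in B_i$ and $v\in\set J(u,w)$, where $u$ is the last
state of $b_1$ and $w$ is the first state of $b_2$. This operation is
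associative. Since all link sets have measure $q$, both $\ell$ and $\vol$
are additive under it. For the same reason, if $b_1vb_2$ is uniform on
$B_1\star B_2$, then $b_1$ and $b_2$ are independent and uniform on $B_1$
and $B_2$.

The next lemma closes words into loops.

\begin{lemma}\label{lem:closing}
There are increasing Borel sets $\set G_K\subseteq\Reals^p$ with
$\pi(\set G_K)\to1$ and the following property. Let $\set D$ be a Borel set
of admissible words of length $N>p$ that begin and end in $\set G_K$, and
let $0<\nu\le|\set D|$ with $\nu$ finite. Then there is a block of measure
at least $\nu/(2K^4)$ whose words arise from words of $\set D$ by attaching
at most $K$ samples at each end, with all the new windows in $\set A_K$.
\end{lemma}

\begin{proof}
Let $\set G_K$ comprise the states $u$ for which there are
$k,k'\in\{p,\dots,K\}$ such that both of the sets
\begin{gather*}
\{y\in\Reals^{k}\colon uy\text{ is $K$-admissible and ends in }\set U\},\\
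\{y\in\Reals^{k'}\colon yu\text{ is $K$-admissible and begins in }\set W\}
\end{gather*}
have measure at least $1/K$. The Markov process of $f$ is ergodic, so it
almost surely visits $\set U$ and $\set W$ infinitely often in both
directions of time. Its words are almost surely admissible and have
densities. Hence $\pi$-almost every state lies in some $\set G_K$.

Classify the words of $\set D$ by the least $k'$ that serves their first
state and the least $k$ that serves their last. Some class has measure at
least $\nu/K^2$. By Fubini's theorem its extensions form a set of loops of
measure at least $\nu/K^4$. For large $K'$, the $K'$-admissible ones among
them have measure at least $\nu/(2K^4)$.
\end{proof}

In particular, blocks exist: when $\pi(\set G_K)>1/2$, a word of the Markov
process begins and ends in $\set G_K$ with positive probability.

\subsection{Neutral Directions}

Call $\theta\in\Reals^d$ \emph{neutral} if, for some Borel
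$\psi\colon\Reals^p\to\Reals$,
\begin{equation}\label{eq:neutral}
\theta\cdot r(x)=\psi(x')-\psi(x'')\quad\text{for almost every }x\in\set A .
\end{equation}
The neutral vectors form a linear subspace. In every other direction the
cost can be steered, and this will replace the slack used in \cite{BL}.

\begin{lemma}\label{lem:steer}
Suppose that $\int fr=0$ and that $\theta$ is not neutral. Then for every
$D\in\Reals$ there is a block on which $\theta\cdot\Sigma>D$.
\end{lemma}

\begin{proof}
Suppose not. Then for some $D$ we have $\theta\cdot\Sigma\le D$ on almost
every loop of each length exceeding $p$. Define the Borel function
\[
\psi(u)=\sup_{k\ge p}\ \operatorname*{ess\,sup}
\bigl\{\theta\cdot\Sigma(uy)\colon y\in\Reals^k,\
uy\text{ is admissible and ends in }\set U\bigr\},
\]
where the essential supremum over a null set is $-\infty$. It exceeds
$-\infty$ on $\bigcup_K\set G_K$. By Fubini's theorem, $\psi\le D$ almost
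everywhere on $\set W$. Splitting off the first coordinate of $y$ and using
Fubini's theorem again gives
\begin{equation}\label{eq:sub}
\psi(x')\ge\theta\cdot r(x)+\psi(x'')\quad\text{for almost every }x\in\set A .
\end{equation}
The Markov process of $f$ has almost surely visited $\set W$ in the past.
Applying \eqref{eq:sub} from that visit onward shows that $\psi$ is finite
$\pi$-almost everywhere.

Consider the nonnegative function
$\Delta(x)=\psi(x')-\psi(x'')-\theta\cdot r(x)$. Its time averages along the
Markov process tend to zero in probability, because the $\psi$-terms
telescope and $r$ has mean zero. By the ergodic theorem $\int f\Delta=0$.
Thus $\Delta=0$ almost everywhere on $\set A$, and $\theta$ is neutral,
contrary to assumption.
\end{proof}

\subsection{From Blocks to Processes}

Let $B_1,\dots,B_J$ be blocks with a common value $\ell$ of $\ell(B_i)$, and
let $w_1,\dots,w_J$ be probabilities summing to one. Draw a two-sided IID
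sequence of words from the density $g=\sum_iw_i1_{B_i}/|B_i|$. Between each
two neighbors insert a link that is uniform on the relevant set $\set J$,
independently given the words. Finally, shift the sequence by an independent
phase that is uniform on $\{0,\dots,\ell-1\}$. We call the result a
\emph{block process}.

\begin{lemma}\label{lem:process}
A block process $\{Z_k\}$ is stationary, ergodic, and bounded. Its window
density $f_Z$ is bounded, is supported in some $\set A_K$, and is at most a
constant multiple of $f$. For every $\alpha\in(1,\infty]$ its R\'enyi rate
exists, and
\[
H(f_Z)\ge h_\alpha(\{Z_k\})\ge\min_i\vol(B_i)/\ell .
\]
\end{lemma}

\begin{proof}
The sequence of word--link pairs is a stationary function of an IID
sequence. It is therefore ergodic, and the random shift makes $\{Z_k\}$
stationary and ergodic. All its windows lie in one set $\set A_K$, and its
finite-dimensional densities are bounded with bounded support. Since
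$f\ge1/K$ on $\set A_K$, the claims about $f_Z$ follow.

A string of $k$ words with the $k-1$ links between them has R\'enyi entropy
$kh_\alpha(g)+(k-1)\log q$. Given the phase, $Z_1^n$ contains one such
string and is contained in another, both with $k=n/\ell+O(1)$. Parts (a) and
(c) of Lemma~\ref{lem:renyi} thus give
\[
h_\alpha(Z_1^n)=\frac n\ell\bigl(h_\alpha(g)+\log q\bigr)+O(1).
\]
The lower bound on the rate follows from $g\le1/\min_i|B_i|$. The upper
bound follows from $h_\alpha\le h$ and \eqref{eq:chain}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:big} and~\ref{thm:small}}
\label{sec:proofs}

Both halves of Theorem~\ref{thm:big} rest on the following proposition. It
turns a density bound that holds with high probability into a bound on the
R\'enyi rates, and it leaves the mean cost exactly unchanged.

\begin{proposition}\label{prop:exact}
Let $\{X_k\}$ be stationary with an irreducible window density $f$ under
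which $r$ is integrable. Let $f_n$ be the density of $X_1^n$, and suppose
that
\begin{equation}\label{eq:spectrum}
\Pr\bigl[f_n(X_1^n)>e^{-nR'}\bigr]\to0 .
\end{equation}
Then for every $R<R'$ there is a block process with mean cost $\int fr$
whose R\'enyi rates of all orders in $(1,\infty]$ are at least $R$.
\end{proposition}

\begin{proof}
Subtracting a constant from $r$, we may assume that $\int fr=0$. Let
$\set L$ be the orthogonal complement of the space of neutral vectors.

We first make the cost additive. Fix a block $F$, and call a block
\emph{framed} if it has the form $F\star B\star F$. Suppose that two
independent words, each uniform on some framed block, are joined by a
uniform link. The pieces adjacent to the link are independent and uniform on
$F$. So the expected total cost of the $2p$ windows that meet the link is a
vector $c$ depending only on $F$. For a framed block $B$ put
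\[
m(B)=c+\frac1{|B|}\int_B\Sigma(b)\dd b .
\]
Framed blocks are closed under $\star$, and $m$ is additive on them. A block
process built from framed blocks has mean cost
\begin{equation}\label{eq:mean}
\frac1\ell\sum_iw_i\,m(B_i).
\end{equation}
If $\theta$ is neutral, then the time averages of $\theta\cdot r$ along a
block process are bounded and, by \eqref{eq:neutral}, tend to zero in
probability. Their mean is therefore zero. Applying this to the process
built from a single block, we find that $m(B)\in\set L$ for every framed $B$.

Call a framed block \emph{good} if $\vol(B)\ge R\,\ell(B)$. We claim that
for every $\theta\in\set L$ there is a good block $B$ that, if $\theta\ne0$,
satisfies $\theta\cdot m(B)>0$.

If $\theta\ne0$, then $\theta$ is not neutral. Framing changes $\Sigma$ by
an amount that is bounded independently of the block being framed. Hence
Lemma~\ref{lem:steer} yields a framed block $T$ with
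\begin{equation}\label{eq:T}
a=\theta\cdot m(T)>0 .
\end{equation}
If $\theta=0$, let $T$ be any framed block and put $a=1$. Choose $\delta>0$
so small that
\[
\kappa=R'-R+\delta\bigl(\vol(T)-R\,\ell(T)\bigr)>0,
\]
and put $\eta=\delta a/2$.

By the ergodic theorem, $N^{-1}\theta\cdot\Sigma(X_1^N)$ converges almost
surely to a random variable of mean zero. This variable is nonnegative with
some probability $\beta>0$. Fix $K$ with $\pi(\set G_K)>1-\beta/4$. Let
$\set D_N$ comprise the admissible words $b$ of length $N$ that begin and
end in $\set G_K$ and satisfy
\[
\theta\cdot\Sigma(b)\ge-\eta N,\qquad f_N(b)\le e^{-NR'} .
\]
By \eqref{eq:spectrum}, $\Pr[X_1^N\in\set D_N]\ge\beta/4$ for large $N$, and
hence $|\set D_N|\ge\beta e^{NR'}/4$. Apply Lemma~\ref{lem:closing} and
frame the resulting block. This gives framed blocks $B_N$ with
\[
\ell(B_N)=N+O(1),\quad \vol(B_N)\ge NR'-O(1),\quad
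\theta\cdot m(B_N)\ge-\eta N-O(1).
\]
Let $B=B_N\star T\star\dots\star T$, with $\lceil\delta N\rceil$ copies of
$T$. Then $\vol(B)-R\,\ell(B)\ge\kappa N-O(1)$. If $\theta\neq0$, then also
$\theta\cdot m(B)\ge\eta N-O(1)$. Taking $N$ large proves the claim.

The vectors $m(B)$ of good blocks thus form a nonempty subset of $\set L$
that is not contained in any half-space $\{y\colon\theta\cdot y\le0\}$ with
$0\ne\theta\in\set L$. By the separation theorem in $\set L$, its convex
hull contains the origin. So $\sum_i\lambda_im(B_i)=0$ for some finite
convex combination over good blocks $B_i$.

Let $\ell$ be a common multiple of the numbers $\ell_i=\ell(B_i)$. Replace
$B_i$ by its $(\ell/\ell_i)$-fold $\star$-power, which is again good, and
give it a weight proportional to $\lambda_i\ell_i$. The resulting block
process has mean cost zero by \eqref{eq:mean}. Its rates are at least $R$ by
Lemma~\ref{lem:process}.
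\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
We begin with achievability. Suppose that $h^\star(\gamma)>R$. Pick an
irreducible $f$ with $\int fr=\gamma$ and a number $R'$ with $H(f)>R'>R$.
For the Markov process of $f$, the ergodic theorem gives
$-n^{-1}\log f_n(X_1^n)\to H(f)$ almost surely, also when $H(f)=+\infty$. So
\eqref{eq:spectrum} holds. Proposition~\ref{prop:exact} then yields a
bounded ergodic SP with mean cost $\gamma$ whose rates of all orders in
$(1,\infty]$ are at least $R$.

If $\hqc(\gamma)>R$, then $\gamma$ is a finite convex combination of points
at which $h^\star>R$. Mix the corresponding SPs with the same weights. The
mixture has mean cost $\gamma$. By Lemma~\ref{lem:renyi}(c), its rate of
each order exists and is the least of the rates of its components.

We turn to the converse. Let $\{X_k\}$ be stationary with window density $f$
and mean cost $\gamma\in\set C$, and let
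$R<R'<\varliminf n^{-1}h_\alpha(X_1^n)$. Since $h_\infty\le h_2$, we may
assume that $\alpha<\infty$. Decompose $f$ as in
Lemma~\ref{lem:components}. The event $\{X_1^p\in\set E_j\}$ is almost
surely shift invariant. Conditioning on it gives a stationary SP with window
density $f^{(j)}$ and some mean cost $\gamma_j$.

By Lemma~\ref{lem:renyi}(b), this conditioning lowers $h_\alpha(X_1^n)$ by
at most a constant. By \eqref{eq:markov}, the conditioned SP therefore
satisfies \eqref{eq:spectrum}. Proposition~\ref{prop:exact} and
Lemma~\ref{lem:process} now give an irreducible density $f_Z$ with mean cost
$\gamma_j$ and $H(f_Z)\ge R$. Hence
\[
h^\star(\gamma_j)\ge R\quad\text{for every }j .
\]
If $\{X_k\}$ is ergodic, there is only one component, and
$h^\star(\gamma)\ge R$. In general $\gamma=\sum_jw_j\gamma_j$. A convex
subset of $\Reals^d$ contains every convergent countable convex combination
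of its points \cite{RW}. So $\gamma$ lies in the convex hull of the
$\gamma_j$, and $\hqc(\gamma)\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We first show that for every $R<\tau(f)$ there is a consistent density $g$,
bounded and of bounded support, such that
\begin{equation}\label{eq:dominated}
g\le\text{const}\cdot f,\qquad H(g)\ge R .
\end{equation}
Given $\set S_0\subseteq\set S$ of finite measure, let $a_k$ be the measure
of the admissible words in $\set S_0^{kp}$. Deleting fewer than $p$ samples
from the words in the definition of $\tau(f)$ costs at most a constant
factor. So we can choose $\set S_0$ and $R'>R$ with
\begin{equation}\label{eq:growth}
\varlimsup_{k\to\infty}\frac1{kp}\log a_k>R' .
\end{equation}
For $k\ge2$, almost every word counted by $a_k$ is a string of $k$ states
from the set $\set V=\set S_0^p\cap\{\pi>0\}$, which has finite measure.

Almost every such word also has all its states in a single set $\set E_j$ of
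Lemma~\ref{lem:components}, and it is then admissible for $f^{(j)}$. Choose
$J$ with $|\set V\cap\bigcup_{j>J}\set E_j|\le e^{pR'}$. The components with
$j>J$ contribute at most $e^{kpR'}$ to $a_k$, so \eqref{eq:growth} holds for
some $f^{(j)}$ with $j\le J$. In proving \eqref{eq:dominated} we may
therefore assume that $f$ is irreducible. We use Section~\ref{sec:blocks}
with $r=0$.

Choose $K$ with $|\set V\setminus\set G_K|\le e^{pR'}$. Let $\tilde a_j$ be
the measure of the admissible words in $\set S_0^{jp}$ that begin and end in
$\set G_K$. Classifying the strings of $k$ states by the first and the last
of these states that lie in $\set G_K$, we obtain
\[
a_k\le e^{kpR'}+k\sum_{j=1}^k\tilde a_j\,e^{(k-j)pR'} .
\]
By \eqref{eq:growth}, $\tilde a_j>e^{jpR'}$ for infinitely many $j$. For
these $j$, Lemma~\ref{lem:closing} gives blocks with $\ell=jp+O(1)$ and
$\vol\ge jpR'-O(1)$. Lemma~\ref{lem:process}, applied to one such block with
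$j$ large, proves \eqref{eq:dominated}.

We now construct the process. Let $g_1,g_2,\dots$ be densities as in
\eqref{eq:dominated} with $\varliminf H(g_i)\ge\tau(f)$. Choose $\eps_i>0$
so small that $\sum_{i\ge1}\eps_ig_i\le f/2$. Write
$f=\sum_{i\ge0}\eps_ig_i$, where $g_0$ is a consistent density and
$\eps_0g_0\ge f/2$. Let $\pi_i$ be the state density of $g_i$, and put
$\delta_i=1/(i+1)$ for $i\ge1$. Consider the Markov chain on pairs $(i,u)$
of an index and a state in which each step consists of two moves.
\begin{enumerate}
\item An index $i\ge1$ switches to $0$ with probability $\delta_i$. The
index $0$ switches to $i\ge1$ with probability
$\delta_i\eps_i\pi_i(u)/(\eps_0\pi_0(u))$; these probabilities sum to at
most $1/2$.
\item A new sample is drawn from the transition density of $g_i$, where $i$
is the current index, and the state is updated.
\end{enumerate}
The law $\eps_i\pi_i(u)$ is preserved by the first move because of detailed
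balance, and by the second because each $g_i$ is consistent. Under this law
the samples form a stationary SP $\{Z_k\}$ with window density
$\sum_{i\ge0}\eps_ig_i=f$.

Suppose that $f$ is irreducible, and let the indicator $\chi(i,u)$ be almost
surely unchanged by one step. The index $0$ persists with probability at
least $1/2$, and $\eps_0g_0\ge f/2$. Hence $\chi(0,\cdot)$ is almost surely
constant. Every other index switches to $0$ with positive probability, so
$\chi$ is almost surely constant. The chain, and with it $\{Z_k\}$, is thus
ergodic.

For each $i\ge1$, the density of $Z_1^n$ is at least $\eps_i(1-\delta_i)^n$
times the corresponding density of the Markov process of $g_i$. By
Lemma~\ref{lem:renyi}(b), the bound $h_\alpha\ge h$, and equality in
\eqref{eq:chain},
\[
\varliminf_{n\to\infty}\frac1nh_\alpha(Z_1^n)
\ge H(g_i)+\frac{\alpha}{1-\alpha}\log(1-\delta_i).
\]
Letting $i\to\infty$ gives \eqref{eq:small}.

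Finally, under any SP with window density $f$ the word $Z_1^n$ is almost
surely admissible. So $h_\alpha(Z_1^n)$ is at most the logarithm of the
measure of the admissible words in $\set S^n$. This matches
\eqref{eq:small} when $|\set S|<\infty$. It also matches when $f$ is
positive, for then $\tau(f)=\log|\set S|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:infinite}}\label{sec:infinite}

\begin{proof}[Proof of Part 1]
The hypothesis implies that $h(g)$ is defined and exceeds $-\infty$. The
upper bound is trivial if $h(g)=+\infty$. Otherwise it follows from
$h_\alpha(Z_1^n)\le h(Z_1^n)\le nh(g)$.

For the lower bound, the atypical tuples cannot be discarded without
changing the marginal, so we schedule them periodically. Fix $R<h(g)$ and an
integer $t\ge2$. For large $N$ the set
$\set T=\{y\in\Reals^N\colon g^{\otimes N}(y)\le e^{-NR}\}$ has probability
at least $1-1/(2t)$ under the product density $g^{\otimes N}$. Let $g_1$ be
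$g^{\otimes N}$ conditioned on $\set T$, and let
$g_2=t\,g^{\otimes N}-(t-1)g_1$. Then
\begin{equation}\label{eq:split}
g_1\le2\min\{e^{-NR},g^{\otimes N}\},\qquad
\tfrac12\,g^{\otimes N}\le g_2\le t\,g^{\otimes N},
\end{equation}
and $g_2$ is a density.

Concatenate independent $N$-tuples, drawing every $t$-th from $g_2$ and the
others from $g_1$. Shift the sequence by a phase that is uniform on
$\{0,\dots,tN-1\}$. The resulting SP $\{Y_k\}$ is stationary, and its
marginal is exactly $g$. By \eqref{eq:split} and Lemma~\ref{lem:renyi}(b),
all marginals of $g_1$ and $g_2$ have finite R\'enyi entropy. By
Lemma~\ref{lem:renyi}(c) the rate therefore exists, and it equals
\[
\frac{(t-1)h_\alpha(g_1)+h_\alpha(g_2)}{tN}
\ge\Bigl(1-\frac1t\Bigr)R+\frac{h_\alpha(g)}t-O\Bigl(\frac1N\Bigr).
\]
The right-hand side approaches $R$ when first $N$ and then $t$ tend to
infinity. Interleaving $p+1$ independent copies of $\{Y_k\}$ preserves
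stationarity and the rate, and it makes any $p+1$ consecutive samples
independent.
\end{proof}

\begin{proof}[Proof of Part 2]
Let $\{G_k\}$ be the centered Gaussian process with autocovariance $\rho$.
We use two classical facts \cite[Sections~5.7 and~5.8]{BD}. First,
$\sigma^2$ is its one-step prediction error, and hence the limit of the
$n$-th root of the determinant of the covariance matrix of $G_1^n$. Since
Gaussians maximize the Shannon entropy for given second moments, this gives
the upper bound and settles the case $\sigma=0$. Second, when $\sigma>0$,
\begin{equation}\label{eq:wold}
G_k=W_k+\sum_{j\ge1}c_jW_{k-j}+V_k,
\end{equation}
where $\sum c_j^2<\infty$, the $W_k$ are IID $\mathcal N(0,\sigma^2)$, and
$\{V_k\}$ is stationary and independent of $\{W_k\}$.

Take the SP $\{Y_k\}$ of Part~1 for the $\mathcal N(0,\sigma^2)$ density and
order $\infty$. Its rate $R_0$ of that order can be made arbitrarily close
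to $\frac12\log(2\pi e\sigma^2)$. The set $\set T$ is now the exterior of a
centered ball, so $g_1$ and $g_2$ are isotropic. The $Y_k$ are thus centered
and uncorrelated, with variance $\sigma^2$.

Given any proper initial part of an $N$-tuple, the conditional density of
the rest is bounded by a constant. For $g_2$ this follows from
\eqref{eq:split}. For $g_1$ it holds because, whatever the initial part,
the Gaussian probability of ending up in $\set T$ is at least the
probability that the last coordinate alone exceeds the radius of the ball.
Consequently, given the phase and $\{Y_k\}_{k\le0}$, the density of $Y_1^n$
is at most $\text{const}\cdot e^{-nR_0}$.

Replace $\{W_k\}$ in \eqref{eq:wold} by $\{Y_k\}$, taken independent of
$\{V_k\}$. This gives a stationary SP $\{X_k\}$ with autocovariance $\rho$.
Given the phase, $\{Y_k\}_{k\le0}$, and $\{V_k\}$, the vector $X_1^n$ is an
affine image of $Y_1^n$ with determinant one. Hence
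$h_\alpha(X_1^n)\ge h_\infty(X_1^n)\ge nR_0-O(1)$.

It remains to make the limit exist. Given $R<R_0$, choose $v>0$ such that
the Gaussian SP $\{vG_k\}$ has order-$\alpha$ rate $R$. Mix $\{vG_k\}$ and
$\{\lambda X_k\}$ with weights $\delta$ and $1-\delta$, where
$\delta v^2+(1-\delta)\lambda^2=1$ and $\delta>0$ is so small that
$R_0+\log\lambda>R$. The mixture has autocovariance $\rho$. By
Lemma~\ref{lem:renyi}(c) its rate is exactly $R$.

For $0<\alpha<1$, let $Z_k=\Lambda G_k$, where $\Lambda$ is independent of
$\{G_k\}$ and equals $2^j/\sqrt7$ with probability $7\cdot8^{-j}$, $j\ge1$.
Then $\E{\Lambda^2}=1$. Apply Lemma~\ref{lem:renyi}(b) to the $j$-th
component and let $j\to\infty$. This gives $h_\alpha(Z_1^n)=+\infty$
whenever $n>3\alpha/(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Part 3]
Let $u_j$ be the indicator of $\set I_j=[j,j+1)$, and put
\[
g=\sum_{j\ge1}3\cdot4^{-j}u_j,\qquad
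f=\frac12\sum_{j\ge1}2^{-j}\,u_j\otimes u_j+\frac12\,g\otimes g .
\]
This density is bounded and positive. It is symmetric and hence consistent.
By concavity $H(f)\ge h(g)/2>0$.

Under any SP with window density $f$, the probability of an exit from
$\set I_j$ at a given step is at most $\frac32\,4^{-j}$. Choosing $j$ with
$6n\le2^j<12n$, we obtain
\[
\Pr[Z_1^n\in\set I_j^n]\ge2^{-j-1}-\tfrac32\,n\,4^{-j}\ge2^{-j-2}\ge\frac1{48n}.
\]
The cube $\set I_j^n$ has measure one. Lemma~\ref{lem:renyi}(b), applied to
the conditional density on this cube, gives
$h_\alpha(Z_1^n)\le\frac{\alpha}{\alpha-1}\log(48n)$.
\end{proof}

\section{Discussion}

\subsection{On Theorem~\ref{thm:big}}

In contrast to the maximum in Theorem~\ref{thm:small}, the supremum
\eqref{eq:erg} is attained only in exceptional cases. The following
proposition complements the heuristic discussion in \cite[Section~6.1]{BL}.

\begin{proposition}
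Suppose that \eqref{eq:erg} is attained by an ergodic SP $\{Z_k\}$ with
window density $f$ and finite Shannon entropies $h(Z_1^n)$. Then $\{Z_k\}$
is the Markov process of $f$, and for some Borel $\psi$
\[
\frac{f(x)}{\pi(x')}=e^{-H(f)+\psi(x')-\psi(x'')}
\quad\text{for $f$-almost every }x .
\]
\end{proposition}

\begin{proof}
The R\'enyi rate is at most the Shannon rate, which is at most $H(f)$, which
is at most the supremum. So all four are equal. Conditioning on more than
$p$ past samples thus does not reduce the entropy of the next one, and
$\{Z_k\}$ is Markov. If $\alpha=\infty$, then the rate of order $2$ also
equals $H(f)$, so we may assume that $\alpha<\infty$.

Put $\varphi(x)=H(f)+\log\bigl(f(x)/\pi(x')\bigr)$ on $\set A$. It has mean
zero under $f$. Suppose that it is not of the form $\psi(x')-\psi(x'')$.
With $\varphi$ as the cost, \eqref{eq:T}, \eqref{eq:mean}, and
Lemma~\ref{lem:process} give a consistent density $g$ and a constant $K$
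with $g\le Kf$ and $a=\int g\varphi>0$.

Let $f_n$ and $\tilde f_n$ be the $n$-dimensional densities of the Markov
processes of $f$ and of $\tilde f=(1-\delta)f+\delta g$. The chain rule for
relative entropy and the $\chi^2$ bound give
$D(\tilde f_n\|f_n)\le nD(\tilde f\|f)\le n\delta^2K$. By Jensen's
inequality,
\begin{align*}
\log\int f_n^\alpha&\ge(\alpha-1)\int\tilde f_n\log f_n-D(\tilde f_n\|f_n)\\
&\ge n(\alpha-1)\bigl(\delta a-H(f)\bigr)-n\delta^2K-O(1).
\end{align*}
The R\'enyi rate is thus at most $H(f)-\delta a+\delta^2K/(\alpha-1)$. For
small $\delta$ this is below $H(f)$, a contradiction.
\end{proof}

For single-letter costs such a maximizer must be IID, and its marginal must
then be uniform on its support. In Burg's problem it would have to be the
Gauss--Markov process. There the successive values of $\varphi$ are IID and
nonconstant, so their sums cannot telescope. Hence no stationary ergodic SP
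attains the supremum in Burg's problem when $\alpha>1$.

\subsection{On Theorem~\ref{thm:small}}

When $|\set S|=\infty$ and some windows are forbidden, we have only the
lower bound \eqref{eq:small}, and we do not determine the supremum. No
formula that is independent of $\alpha$ can hold in this case. To see this,
let $\set S=\Reals$, and require $\E{Z_k^2}\le1$ and $|Z_{k+1}-Z_k|\le1$
almost surely.

For $1/3<\alpha<1$, H\"older's inequality with the weight $1+x^2$ shows that
$h_\alpha(Z_1)$ is finite. By Lemma~\ref{lem:renyi}(a), applied to $Z_1$ and
the increments, the rate is at most $\log2$. For $\alpha<1/3$, let
$Z_k=M+U_k$, where the $U_k$ are IID and uniform on $[0,1)$, and $M$ is an
independent nonnegative integer with $\Pr[M=j]=cj^{-1/\alpha}$ for $j\ge1$.
For small $c>0$ the constraints hold, and the rate is $+\infty$.

\subsection{On Theorem~\ref{thm:infinite}}

By Theorem~\ref{thm:big}, any finite list of statistics of an irreducible
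$f$ can be matched exactly with R\'enyi rates approaching $H(f)$. By Part~3,
all the statistics of $f$ together can force long runs of low entropy, and
by Part~1 this does not happen for product densities of finite R\'enyi
entropy. The supremum for $\alpha>1$ under a general prescribed window
density remains open.

\appendix
\section{Proof of Proposition~\ref{prop:links}}\label{app:links}

The argument is a variant of the classical construction of small sets. Let
$(U,V,W)$ be three adjacent nonoverlapping states of the Markov process of
$f$. Choose $K_0$ so that the word $UVW$ is $K_0$-admissible with positive
probability. For states $u$ and $w$ put
\[
\set P_u=\{v\colon uv\text{ is $K_0$-admissible}\},\qquad
\set P^w=\{v\colon vw\text{ is $K_0$-admissible}\}.
\]
Every window of $uvw$ lies within $uv$ or within $vw$. So $uvw$ is
$K_0$-admissible exactly when $v\in\set P_u\cap\set P^w$.

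The triple $(U,V,W)$ has a density. By Lebesgue's density theorem and
Fubini's theorem, on the event $V\in\set P_U\cap\set P^W$ the point $V$ is
almost surely a density point of both sets. Both sets then fill at least
three quarters of some dyadic cube. There are only countably many dyadic
cubes, so for one of them, say $\set Q$, the Borel sets
\[
\set U=\{u\colon|\set P_u\cap\set Q|\ge\tfrac34|\set Q|\},\qquad
\set W=\{w\colon|\set P^w\cap\set Q|\ge\tfrac34|\set Q|\}
\]
both have positive $\pi$-probability.

Put $q=|\set Q|/2$. For $(u,w)\in\set U\times\set W$, the set
$\set P_u\cap\set P^w\cap\set Q$ has measure at least $q$. Let $\set J(u,w)$
be its intersection with the half-space $\{v\colon v_1\le t\}$, where
$t=t(u,w)$ is the least number for which this intersection has measure $q$.
The measure of the intersection is continuous and nondecreasing in $t$, and
it is Borel in $(u,w)$. So $t(u,w)$ exists and is Borel, and the family
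$\set J$ has the required properties.\qed

\end{document}
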